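\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\Gamma}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\inv}{^{-1}}
\newcommand{\tp}{^{\top}}
\newcommand{\embed}{\hookrightarrow}
\newcommand{\HGG}{\Hom(\G,G)}
\newcommand{\HGK}{\Hom(\G,K)}
\newcommand{\git}{/\!\!/}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

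\title[Representations of groups acting on trees]{The topology of representations of groups acting on trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a real or complex reductive algebraic group and let $K<G$ be maximal compact. We prove that $\HGK$ is a $K$-equivariant strong deformation retract of $\HGG$ whenever the finitely generated group $\G$ acts on a tree with virtually abelian stabilizers, or on a locally finite tree with amenable stabilizers. This covers all generalized Baumslag--Solitar groups and all finitely generated amenable groups, and it proves the conjecture of Florentino and Lawton on generalized torus link groups. We also show that their conjecture on right-angled Artin groups is true for chordal graphs and false for every graph with an induced cycle of length at least five.
\end{abstract}

\maketitle

\section{Introduction}
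Consider a group $\G$ with a finite generating set $S$ and a Lie group $G$. Evaluation on $S$ turns $\HGG$ into a closed subspace of $G^S$, on which $G$ acts by conjugation. Throughout this paper $G$ is a \emph{reductive group}, meaning the group of real points of a possibly disconnected reductive linear algebraic group over $\R$. By restriction of scalars, this includes all complex reductive groups.

A maximal compact subgroup $K<G$ is a deformation retract of $G$, and one would like to know when the same is true of the spaces of representations. Let us call $\G$ \emph{retractive} if, for every such pair $K<G$, there is a $K$-equivariant strong deformation retraction of $\HGG$ onto $\HGK$. Florentino--Lawton \cite{FLflawed} call $\G$ \emph{flawed} if, for every connected complex reductive $G$, the character variety $\HGG\git G$ strongly deformation retracts onto $\HGK/K$. Retractive groups are flawed \cite[Section 2]{FLflawed}.

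Retractions of $\HGG$ onto $\HGK$ were found by Pettet--Souto \cite{PS} for free abelian groups and by Bergeron \cite{Ber} for nilpotent groups. Bergeron--Silberman \cite{BS} then treated the Baumslag--Solitar groups
$$\mathrm{BS}(p,q)=\langle a,b\mid ab^{p}a\inv=b^{q}\rangle,$$
assuming that $G$ is complex, that $\gcd(p,q)=1$ and that $|p|\neq|q|$. Other groups shown to be flawed include virtually nilpotent K\"ahler groups \cite{BF} and, in \cite{FLflawed}, free products of nilpotent groups, direct products of a finite and a free group, and star shaped right-angled Artin groups. Florentino--Lawton conjectured that all right-angled Artin groups are flawed \cite{FLab,FLflawed}. They conjectured the same for the generalized torus link groups
$$\langle\gamma_1,\dots,\gamma_r\mid\gamma_1^{n_1}=\dots=\gamma_r^{n_r}\rangle,$$
where the known cases concern torus knots and $G=\SL_2\C$ or $\SL_3\C$; see \cite{FLtorus}.

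The feature of $\mathrm{BS}(p,q)$ that we exploit here is its action on the Bass--Serre tree. The arithmetic of $p$ and $q$ turns out to be irrelevant. Call a group \emph{small} if it has no non-abelian free subgroup; amenable groups are small. Our main result is as follows.

\begin{thm}\label{main}
Let $\G$ be a finitely generated group acting on a simplicial tree, and suppose that
\begin{enumerate}
\item[$(*)$] the image of every vertex stabilizer under every finite-dimensional irreducible complex representation of $\G$ is virtually abelian.
\end{enumerate}
Then, for every real or complex reductive group $G$ with maximal compact subgroup $K$, the space $\HGK$ is a $K$-equivariant strong deformation retract of $\HGG$. Condition $(*)$ holds in each of the following cases:
\begin{enumerate}[\upshape(a)]
\item the vertex stabilizers are virtually abelian or, more generally, have virtually abelian image in $\G/N$ for some small normal subgroup $N$;
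\item the tree is locally finite and the vertex stabilizers are small.
\end{enumerate}
\end{thm}

The stabilizers need not be finitely generated, and $\G$ need not be finitely presented.

\begin{cor}\label{examples}
The following groups are retractive, and hence flawed:
\begin{enumerate}
\item fundamental groups of finite graphs of finitely generated virtually abelian groups; these include $\mathrm{BS}(p,q)$ for all non-zero $p$ and $q$, all generalized Baumslag--Solitar groups and all generalized torus link groups;
\item finitely generated small groups, such as virtually solvable ones, and more generally finitely generated groups with a small normal subgroup whose quotient is virtually free;
\item graph products of finitely generated virtually abelian groups over finite chordal graphs, such as chordal right-angled Artin groups.
\end{enumerate}
\end{cor}

These examples can be combined with one another.

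\begin{thm}\label{combination}
The direct product of two retractive groups is retractive. So is the fundamental group of a finite graph of groups with retractive vertex groups and finite edge groups.
\end{thm}

In the opposite direction, we prove the following.

\begin{thm}\label{sharp}\leavevmode
\begin{enumerate}
\item There is a finitely presented group $\G$ acting on a tree with $2$-step nilpotent vertex stabilizers and cyclic edge stabilizers such that some component of $\Hom(\G,\SL_3\C)$ misses $\Hom(\G,\SU(3))$.
\item Let $\G$ be the right-angled Artin group of a finite graph with an induced cycle of length at least five, let $G=\SO_3\C$ and let $K=\SO(3)$. Then neither $\HGK\embed\HGG$ nor $\HGK/K\embed\HGG\git G$ is a homotopy equivalence.
\end{enumerate}
\end{thm}

By the first part, ``abelian'' cannot be weakened to ``nilpotent'' in case (a) of Theorem \ref{main}, and local finiteness cannot be dropped from case (b). The second part disproves the conjecture on right-angled Artin groups. Together with Corollary \ref{examples}, it shows that the Artin group of a graph without induced squares is flawed if and only if the graph is chordal.

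The proof of Theorem \ref{main} has four steps.
\begin{enumerate}
\item For a graph of finitely generated virtually abelian groups, we cover the representation space by open sets on which the eigenvalues of finitely many elements of the vertex groups lie in thin sectors.
\item A logarithm adapted to these sectors gives an explicit retraction of each open set onto a space of representations that are rigid on the vertex groups.
\item The latter space is a bundle with homogeneous base and fiber, and is weakly equivalent to its $K$-valued part. A theorem of McCord assembles these local equivalences into a global one.
\item Kempf--Ness theory reduces condition $(*)$ to the virtually abelian case. Equivariance comes from applying the result to all centralizers in $G$ of subgroups of $K$.
\end{enumerate}

Several ideas are borrowed. Deforming elements by grouping nearby eigenvalues, and comparing bundles over $G/Z_G$ with bundles over $K/Z_K$, both go back to Pettet--Souto \cite{PS}. Kempf--Ness theory was brought to this problem by Florentino--Lawton \cite{FLfree} and Bergeron \cite{Ber}. Lemma \ref{commensurated} extends an argument that McLaury \cite{McL} and Bergeron--Silberman \cite{BS} apply to $\langle b\rangle<\mathrm{BS}(p,q)$. The proof in \cite{BS} rests on the fact that $b$ has bounded finite order on the Kempf--Ness set. This already fails for $\mathrm{BS}(p,p)$, and steps (1) and (2) take its place.

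\section{Background on Reductive Groups and Retractions}

By a theorem of Mostow \cite{Mos} and the conjugacy of maximal compact subgroups, we may assume that $G$ is an algebraic subgroup of $\SL_n\R$ which is stable under transposition, and that $K=G\cap\SO(n)$. Conversely, every such subgroup is reductive, with maximal compact subgroup $G\cap \SO(n)$. We write $\fk\subset\fg$ for the Lie algebras. Each $g\in G$ has a unique polar decomposition $g=ke^P$ with $k\in K$ and $P\in\fg$ symmetric, so $K\embed G$ is a homotopy equivalence. Every bounded subgroup of $G$ is conjugate into $K$.

We give $M_n\C$ the real inner product $\operatorname{Re}\tr(XY^*)$. Since $G$ is stable under transposition, the orthogonal complement of $\fg$ is $\Ad G$-invariant. Eigenvalues, diagonalizability and complete reducibility always refer to the action on $\C^n$. We write $Z_G(\phi)$ for the centralizer of the image of a homomorphism $\phi$.

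\begin{lem}\label{polar}
Let $\phi,\psi\colon\Delta\to K$ be homomorphisms from any group. Then:
\begin{enumerate}
\item $Z_G(\phi)$ is reductive with maximal compact subgroup $Z_K(\phi)$, and the map $K/Z_K(\phi)\to G/Z_G(\phi)$ is a weak homotopy equivalence;
\item the possibly empty set $T(\phi,\psi):=\{g\in G: g\phi g\inv=\psi\}$ deformation retracts onto $T(\phi,\psi)\cap K$.
\end{enumerate}
\end{lem}
\begin{proof}
Transposition is inversion on $K$, so the algebraic group $Z_G(\phi)$ is stable under it. The rest of (1) follows by comparing the bundles $K\to K/Z_K(\phi)$ and $G\to G/Z_G(\phi)$. If $g=ke^P$ satisfies $g\phi=\psi g$, then transposing gives $g\tp\psi=\phi g\tp$. Thus $e^{2P}=g\tp g$ commutes with $\phi$, so $P$ does too, and $ke^{sP}\in T(\phi,\psi)$ for all $s$.
\end{proof}

For $\rho\in\HGG$ put $\|\rho\|^2=\sum_{\gamma\in S}\|\rho(\gamma)\|^2$, and call $\rho$ \emph{minimal} if it minimizes this norm on its $G$-orbit. Let $\mu(\rho)$ be the orthogonal projection to $\fg$ of $\sum_{\gamma\in S}\big(\rho(\gamma)\rho(\gamma)\tp-\rho(\gamma)\tp\rho(\gamma)\big)$. The next statement collects results of Kempf--Ness and Neeman--Schwarz \cite{KN,Sch}, in the real form due to Richardson--Slodowy \cite{RS}, and Richardson's description of closed orbits \cite[Theorems 3.6 and 11.4]{Ric88}. See also \cite[Section 3]{Ber}.

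\begin{prop}\label{KN}\leavevmode
\begin{enumerate}
\item A representation $\rho$ is minimal if and only if $\mu(\rho)=0$. In this case $Z_G(\rho)$ is stable under transposition, and every minimal point of $G\cdot\rho$ lies in $K\cdot\rho$.
\item The orbit of $\rho$ contains a minimal point if and only if $\rho$ is completely reducible.
\item Every closed $G$-invariant subset of $\HGG$ strongly deformation retracts onto the set of its minimal points.\qed
\end{enumerate}
\end{prop}

Our tool for passing from local to global statements is the following.

\begin{prop}[McCord \cite{McC}, Theorem 6]\label{mccord}
Let $f\colon X\to Y$ be continuous. Let $\mathcal U$ be an open cover of $Y$ such that the intersection of any two members of $\mathcal U$ is a union of members of $\mathcal U$. If $f\inv(U)\to U$ is a weak homotopy equivalence for each $U\in\mathcal U$, then so is $f$.\qed
\end{prop}

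Because we allow all reductive groups at once, weak equivalences are enough.

\begin{lem}\label{upgrade}
If $\HGK\embed\HGG$ is a weak homotopy equivalence for every reductive group $G$, then $\G$ is retractive.
\end{lem}
\begin{proof}
Write $R=\HGG$ and $R_m=\{\rho\in R:\|\rho\|^2\le n|S|+m\}$ for integers $m\ge0$. An element $g\in\SL_n\R$ has $\|g\|^2\geq n$, with equality exactly on $\SO(n)$, so $R_0=\HGK$. For a closed subgroup $H<K$, the fixed point sets are
$$R^H=\Hom(\G,Z_G(H))\quad\text{and}\quad R_0^H=\Hom(\G,Z_K(H)).$$
By Lemma \ref{polar} and the hypothesis, $R_0^H\embed R^H$ is a weak equivalence.

By Park--Suh \cite{PaS}, a pair of compact invariant semialgebraic sets in a representation of $K$ has the structure of a finite $K$-CW pair. This applies to $(R_{m+1},R_m)$. Suppose we have an equivariant homotopy $R_m\times[0,1]\to R$, stationary on $R_0$, from the inclusion to a map into $R_0$; for $m=0$ take the constant homotopy. Extending it over a cell $K/H\times D^j$ of $R_{m+1}$ amounts to compressing a map $(D^j,\partial D^j)\to(R^H,R_0^H)$ into $R_0^H$ relative to the boundary, which is possible. Induction on $m$ gives a homotopy on all of $R$. It is continuous because the interiors of the $R_m$ cover $R$.
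\end{proof}

We will use two formal facts without further comment. A retract of a weak equivalence is a weak equivalence. A map of fiber bundles which is a weak equivalence on the base and on every fiber is a weak equivalence; here the fibers may vary from one component of the base to another, and may be empty.

\section{The Main Theorem}

We fix $K<G\subset\SL_n\R$ as in the previous section.

\subsection{Logarithms on Sectors}
Let $\Omega$ be a finite subset of the unit circle which contains $1$ and is stable under complex conjugation. For $\varepsilon>0$ put
$$D(\Omega,\varepsilon):=\{\omega e^z:\omega\in\Omega,\ |\im z|<\varepsilon\}\subset\C^*.$$
We always take $\varepsilon<\pi/3$ so small that
\begin{equation}\label{gap}
\omega,\omega',\omega''\in\Omega\ \text{ and }\ |\arg(\omega\omega'/\omega'')|<3\varepsilon\quad\Longrightarrow\quad\omega\omega'=\omega''.
\end{equation}
The sectors making up $D(\Omega,\varepsilon)$ are then disjoint, and $\ell(\omega e^z):=z$ defines a holomorphic function on their union. Let $G(\Omega,\varepsilon)\subset G$ be the open set of elements with spectrum in $D(\Omega,\varepsilon)$, and let $G(\Omega)\subset G$ be the set of diagonalizable elements with spectrum in $\Omega$.

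The holomorphic functional calculus defines a matrix $\ell(g)$ for $g\in G(\Omega,\varepsilon)$. It is a polynomial in $g$, it depends continuously on $g$, and $\ell(hgh\inv)=h\ell(g)h\inv$. The function $\lambda e^{-\ell(\lambda)}$ is locally constant with values in $\Omega$. Hence, with $X=\ell(g)$, we have
\begin{equation}\label{decomp}
g=ue^X,\quad\text{where}\quad
\begin{cases}
u\text{ is diagonalizable with spectrum in }\Omega,\\
uX=Xu,\\
|\im z|<\varepsilon\text{ for every eigenvalue }z\text{ of }X.
\end{cases}
\end{equation}
Conversely, if $g\in G$ has a decomposition \eqref{decomp}, then restricting to the eigenspaces of $u$ shows that $g\in G(\Omega,\varepsilon)$ and $X=\ell(g)$.

\begin{lem}\label{log}
Given $\Omega$, the following hold for all sufficiently small $\varepsilon$ and all $g,h\in G(\Omega,\varepsilon)$.
\begin{enumerate}
\item We have $\ell(g)\in\fg$. If $g\in K$ then $\ell(g)\in\fk$, and if $g\in G(\Omega)$ then $\ell(g)=0$.
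\item The element $e^{-s\ell(g)}g$ lies in $G(\Omega,\varepsilon)$ for $0\le s\le1$, and in $G(\Omega)$ for $s=1$.
\item If $gh=hg\in G(\Omega,\varepsilon)$, then $\ell(gh)=\ell(g)+\ell(h)$.
\end{enumerate}
\end{lem}
\begin{proof}
We begin with the claim about $K$. If it fails for arbitrarily small $\varepsilon$, there are $\varepsilon_j\to0$ and $k_j\in K\cap G(\Omega,\varepsilon_j)$ with $\ell(k_j)\notin\fk$. We may assume that $k_j\to k\in K$, and then $k\in G(\Omega)$. Let $\fk^k$ be the fixed space of $\Ad k$ in $\fk$, and consider the map
$$K\times\fk^k\to K,\qquad(x,Y)\mapsto xke^Yx\inv.$$
Its derivative at $(1,0)$, translated to the identity, is $(W,Y)\mapsto(\Ad k\inv-1)W+Y$. This is onto because $\Ad k$ is orthogonal. So, for large $j$, we can write $k_j=x_jke^{Y_j}x_j\inv$ with $x_j\in K$ and $Y_j\to0$ in $\fk^k$. By \eqref{decomp} we get $\ell(k_j)=\Ad(x_j)Y_j\in\fk$, a contradiction.

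For general $g$, the real Jordan decomposition in the algebraic group $G$ gives $g=g_0e^Z$. Here $g_0\in G$ is the elliptic part, and $Z\in\fg$ is the sum of the logarithms of the hyperbolic and unipotent parts; it commutes with $g_0$ and has real eigenvalues. The element $g_0$ lies in $G(\Omega,\varepsilon)$ and is conjugate into $K$, so $\ell(g_0)\in\fg$. By \eqref{decomp} we have $\ell(g)=\ell(g_0)+Z\in\fg$. The last claim of (1) and statement (2) now follow directly from \eqref{decomp}.

For (3), write $g=ue^X$ and $h=u'e^{X'}$ as in \eqref{decomp}. These four matrices are polynomials in $g$ or in $h$, so they commute and can be triangularized simultaneously. If $\omega,z,\omega',z'$ are corresponding diagonal entries, then $\omega\omega'e^{z+z'}$ is an eigenvalue of $gh$. It therefore equals $\omega''e^{z''}$ with $\omega''\in\Omega$ and $|\im z''|<\varepsilon$. By \eqref{gap} we have $\omega\omega'=\omega''$, and then $z+z'=z''$. So $gh=(uu')e^{X+X'}$ is a decomposition of the form \eqref{decomp}.
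\end{proof}

We call the pair $(\Omega,\varepsilon)$ \emph{admissible} if \eqref{gap} and the conclusions of Lemma \ref{log} hold.

\subsection{Rigid Representations}
Prescribing eigenvalues makes the representations of a virtually abelian group as rigid as those of a finite group. The end of the next proof is a version of Richardson's argument for reductive pairs \cite{Ric67}.

\begin{lem}\label{rigid}
Let $\Delta$ be a group with an abelian subgroup $A$ of finite index, generated by a finite set $\Sigma$, and let
$$Y=\{\phi\in\Hom(\Delta,G):\phi(\Sigma)\subset G(\Omega)\}.$$
Then each $\phi\in Y$ is conjugate into $K$, and the orbit map $G/Z_G(\phi)\to Y$ is a homeomorphism onto an open subset.
\end{lem}
\begin{proof}
The group $\phi(A)$ is generated by commuting diagonalizable matrices with eigenvalues of modulus one. Hence $\phi(\Delta)$ is bounded, so $\phi$ is conjugate into $K$ and is completely reducible. By Frobenius reciprocity, each irreducible constituent of $\phi$ is a quotient of $\operatorname{Ind}_A^\Delta\chi$ for one of the finitely many characters $\chi$ of $A$ with $\chi(\Sigma)\subset\Omega$. Thus only finitely many functions $\tr\phi$ occur for $\phi\in Y$.

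Let $\phi_j\to\phi$ in $Y$. It suffices to find $h_j\to1$ in $G$ with $\phi_j=h_j\phi h_j\inv$ for large $j$. For large $j$ we have $\tr\phi_j=\tr\phi$, so $\phi_j$ and $\phi$ are isomorphic over $\C$. The spaces $I_j=\{g\in M_n\C:g\phi=\phi_jg\}$ then have the same dimension as the commutant $I$ of $\phi$. Any limit point of the $I_j$ in the Grassmannian is contained in $I$, so $I_j\to I$. We can therefore choose $g_j\in I_j$ with $g_j\to1$.

Let $\mathfrak m$ be the orthogonal complement of $\fg$ in $M_n\C$. The map $G\times\mathfrak m\to\GL_n\C$, $(h,M)\mapsto he^M$, is a local diffeomorphism at $(1,0)$. Write $g_j=h_je^{M_j}$ with $h_j\to1$ and $M_j\to0$. Let $\delta$ belong to a finite generating set of $\Delta$, and put $M_j'=\Ad(\phi(\delta))M_j\in\mathfrak m$. Then
$$e^{M_j}=f_je^{M_j'},\qquad\text{where}\quad f_j=h_j\inv\phi_j(\delta)h_j\phi(\delta)\inv\in G.$$
Since $f_j\to1$, local injectivity gives $M_j=M_j'$ for large $j$. So $e^{M_j}$ commutes with $\phi$, and $\phi_j=h_j\phi h_j\inv$.
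\end{proof}

\subsection{Graphs of Virtually Abelian Groups}\label{graphs}
Consider a finite graph of groups with vertex set $\mathcal V$ and edge set $\mathcal E$. Orient each edge $e$, write $e_-$ and $e_+$ for its endpoints, and let $\iota_e^\pm\colon\G_e\to\G_{e_\pm}$ be the edge homomorphisms. It is convenient to give every edge a stable letter, so we work with
\begin{equation}\label{Pi}
\Pi:=\big\langle\,\G_v\ (v\in\mathcal V),\ t_e\ (e\in\mathcal E)\ \big|\ t_e\,\iota_e^-(\gamma)\,t_e\inv=\iota_e^+(\gamma)\text{ for }\gamma\in\G_e\,\big\rangle.
\end{equation}
The fundamental group of the graph of groups is a retract of $\Pi$ \cite[I.5.1, Proposition 20]{Ser}. In this subsection we prove the following.

\begin{prop}\label{core}
If all the groups $\G_v$ and $\G_e$ are finitely generated and virtually abelian, then $\Hom(\Pi,K)\embed\Hom(\Pi,G)$ is a weak homotopy equivalence.
\end{prop}

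We first make some choices that do not involve $G$. For each vertex, choose a free abelian normal subgroup $A_v<\G_v$ of finite index. For each edge, choose such a subgroup $A_e<\G_e$ with $\iota_e^\pm(A_e)\subset A_{e_\pm}$. For $x\in\mathcal V\sqcup\mathcal E$, fix a basis $B_x$ of $A_x$ and let $W_x=A_x\otimes\R$, with $\G_x$ acting by conjugation. The maps $\iota_e^\pm$ induce equivariant linear maps $W_e\to W_{e_\pm}$, which we denote by the same symbols.

Let $W$ be a real representation of $\G_x$ on which $A_x$ acts trivially. Finite groups have no higher cohomology with real coefficients, so the inflation-restriction sequence shows that restriction is an isomorphism
$$H^1(\G_x,W)\cong\Hom_{\G_x}(A_x,W).$$
Surjectivity gives maps $c_x\colon\G_x\to W_x$ with
$$c_x(\gamma\delta)=c_x(\gamma)+\gamma\cdot c_x(\delta)\qquad\text{and}\qquad c_x(a)=a\ \text{ for }a\in A_x.$$
For an edge $e$, the cocycles $c_{e_\pm}\circ\iota_e^\pm$ and $\iota_e^\pm\circ c_e$ on $\G_e$ agree on $A_e$. Injectivity therefore gives vectors $w_e^\pm\in W_{e_\pm}$ with
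\begin{equation}\label{coboundary}
c_{e_\pm}(\iota_e^\pm\gamma)=w_e^\pm+\iota_e^\pm c_e(\gamma)-(\iota_e^\pm\gamma)\cdot w_e^\pm\qquad\text{for }\gamma\in\G_e.
\end{equation}

Finally, let $\Sigma_v\subset A_v$ be a ball about the identity in the word metric of $B_v$. We take it large enough to contain the finitely many $\G_v$-conjugates of elements of $B_v$, and to contain $\iota_e^\pm(B_e)$ whenever $e_\pm=v$. For an admissible pair $(\Omega,\varepsilon)$ define
\begin{align*}
U(\Omega,\varepsilon)&:=\{\rho\in\Hom(\Pi,G):\rho(\Sigma_v)\subset G(\Omega,\varepsilon)\text{ for all }v\},\\
F(\Omega)&:=\{\rho\in\Hom(\Pi,G):\rho(\Sigma_v)\subset G(\Omega)\text{ for all }v\}.
\end{align*}
The first set is open and contains the second.

\begin{lem}\label{deform}
There is a strong deformation retraction of $U(\Omega,\varepsilon)$ onto $F(\Omega)$ during which $K$-valued representations remain $K$-valued.
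\end{lem}
\begin{proof}
Given $\rho\in U(\Omega,\varepsilon)$, let $X_v\colon W_v\to\fg$ be the linear map with $X_v(b)=\ell(\rho(b))$ for $b\in B_v$. Its values commute with one another. Lemma \ref{log}(3) and induction on word length show that
\begin{equation}\label{onball}
X_v(a)=\ell(\rho(a))\qquad\text{for all }a\in\Sigma_v.
\end{equation}
Since $\ell$ commutes with conjugation, we obtain
\begin{align}
\Ad(\rho(\gamma))X_v(w)&=X_v(\gamma\cdot w)&&(\gamma\in\G_v,\ w\in W_v),\label{vertexeq}\\
\Ad(\rho(t_e))X_{e_-}(\iota_e^-w)&=X_{e_+}(\iota_e^+w)&&(w\in W_e).\label{edgeeq}
\end{align}
Indeed, both identities are linear in $w$, and for $w$ in $B_v$ or $B_e$ they follow from \eqref{onball} and the choice of the balls $\Sigma_v$.

Fix $s\in[0,1]$ and let $E_v\colon W_v\to G$ be the homomorphism $E_v(w)=\exp(-sX_v(w))$. Define
\begin{align*}
\rho_s(\gamma)&:=E_v(c_v(\gamma))\,\rho(\gamma)\qquad\text{for }\gamma\in\G_v,\\
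\rho_s(t_e)&:=E_{e_+}(w_e^+)\,\rho(t_e)\,E_{e_-}(w_e^-)\inv.
\end{align*}
We check that $\rho_s$ respects the relations of $\Pi$. For $\gamma,\delta\in\G_v$, equation \eqref{vertexeq} gives
$$\rho_s(\gamma)\rho_s(\delta)=E_v\big(c_v(\gamma)+\gamma\cdot c_v(\delta)\big)\rho(\gamma\delta)=\rho_s(\gamma\delta).$$
For $\gamma\in\G_e$, put $\theta^\pm=E_{e_\pm}(\iota_e^\pm c_e(\gamma))\,\rho(\iota_e^\pm\gamma)$. Equations \eqref{coboundary} and \eqref{vertexeq} give
$$\rho_s(\iota_e^\pm\gamma)=E_{e_\pm}(w_e^\pm)\;\theta^\pm\;E_{e_\pm}(w_e^\pm)\inv,$$
while \eqref{edgeeq} gives $\rho(t_e)\theta^-\rho(t_e)\inv=\theta^+$. Hence $\rho_s(t_e)$ conjugates $\rho_s(\iota_e^-\gamma)$ to $\rho_s(\iota_e^+\gamma)$.

Thus $\rho_s$ is a representation of $\Pi$. It depends continuously on $(\rho,s)$, and $\rho_0=\rho$. For $a\in\Sigma_v$ we have $\rho_s(a)=e^{-s\ell(\rho(a))}\rho(a)$, so Lemma \ref{log}(2) shows that $\rho_s\in U(\Omega,\varepsilon)$ and $\rho_1\in F(\Omega)$. By Lemma \ref{log}(1), the maps $X_v$ vanish when $\rho\in F(\Omega)$, and they take values in $\fk$ when $\rho$ takes values in $K$.
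\end{proof}

\begin{lem}\label{bundle}
The inclusion $F(\Omega)\cap\Hom(\Pi,K)\embed F(\Omega)$ is a weak homotopy equivalence.
\end{lem}
\begin{proof}
Let $Y_v$ be the space of Lemma \ref{rigid} for $\Sigma_v\subset A_v<\G_v$, and let $\pi\colon F(\Omega)\to\prod_vY_v$ be given by restriction. The group $G^{\mathcal V}$ acts on $F(\Omega)$ by
$$(g\cdot\rho)|_{\G_v}=g_v\,\rho|_{\G_v}\,g_v\inv,\qquad(g\cdot\rho)(t_e)=g_{e_+}\,\rho(t_e)\,g_{e_-}\inv,$$
and $\pi$ is equivariant. By Lemma \ref{rigid}, the orbits in $\prod_vY_v$ are open, so we may treat them one at a time. Each of them contains a tuple $(\phi_v)$ of $K$-valued representations and is homeomorphic to $\prod_vG/Z_G(\phi_v)$. An equivariant map to a homogeneous space of a Lie group is a fiber bundle. Over our orbit, then, $\pi$ is a bundle with base and fiber
$$\prod_vG/Z_G(\phi_v)\qquad\text{and}\qquad\prod_eT_e,\quad\text{where }T_e=T(\phi_{e_-}\iota_e^-,\ \phi_{e_+}\iota_e^+).$$
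By Lemma \ref{polar}(2), the $K$-valued points of the base form a single $K^{\mathcal V}$-orbit. So the $K$-valued points of the total space form a bundle with base $\prod_vK/Z_K(\phi_v)$ and fiber $\prod_e(T_e\cap K)$. By Lemma \ref{polar}, the inclusion is a weak equivalence on bases and on fibers.
\end{proof}

\begin{proof}[Proof of Proposition \ref{core}]
By Lemmas \ref{deform} and \ref{bundle}, the inclusion of $U(\Omega,\varepsilon)\cap\Hom(\Pi,K)$ in $U(\Omega,\varepsilon)$ is a weak equivalence for every admissible pair. It remains to check that these open sets form a cover as in Proposition \ref{mccord}.

Given $\rho\in\Hom(\Pi,G)$, let $\Omega_\rho$ be the set of numbers $\lambda/|\lambda|$, where $\lambda$ is an eigenvalue of $\rho(a)$ for some $a\in\bigcup_v\Sigma_v$. This set is finite, contains $1$ and is stable under conjugation. For all small $\varepsilon'$, the pair $(\Omega_\rho,\varepsilon')$ is admissible and $\rho\in U(\Omega_\rho,\varepsilon')$. If also $\rho\in U(\Omega,\varepsilon)$, then $\Omega_\rho$ lies in the open cone $D(\Omega,\varepsilon)$. For all small $\varepsilon'$ we then have $D(\Omega_\rho,\varepsilon')\subset D(\Omega,\varepsilon)$, and hence $U(\Omega_\rho,\varepsilon')\subset U(\Omega,\varepsilon)$. So any two members of the cover that contain $\rho$ contain a third one that does.
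\end{proof}

Next we remove the assumption that the vertex groups are finitely generated.

\begin{cor}\label{infinite}
Let $\G$ be a finitely generated group which is the fundamental group of a finite graph of virtually abelian groups. Then $\HGK\embed\HGG$ is a weak homotopy equivalence.
\end{cor}
\begin{proof}
By the Hilbert basis theorem, finitely many relations of $\G$ suffice to define $\HGG$ in $G^S$. So there is a finitely presented group $P$ with a surjection $P\to\G$ that identifies $\HGG$ with $\Hom(P,G)$, and hence $\HGK$ with $\Hom(P,K)$.

Let $\Pi$ be as in \eqref{Pi}, with maps $\G\to\Pi\to\G$ composing to the identity. Choose a finitely generated subgroup of each edge group, and finitely generated subgroups of the vertex groups containing their images. Formula \eqref{Pi} attaches a group $\Pi'$ to each such choice, and $\Pi$ is the direct limit of the groups $\Pi'$. As $P$ is finitely presented, the map $P\to\G\to\Pi$ factors through some $\Pi'$. The surjection $P\to\G$ then factors through $\Pi'$ as well, so the composition
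$$\HGG\to\Hom(\Pi',G)\to\Hom(P,G)=\HGG$$
is the identity. Both maps preserve $K$-valued representations. The inclusion for $\G$ is thus a retract of the inclusion for $\Pi'$, to which Proposition \ref{core} applies.
\end{proof}

\subsection{Irreducible Representations}
Two algebraic lemmas remain. The first makes condition $(*)$ uniform in bounded dimension, and the second serves to verify it.

\begin{lem}\label{generic}
Let $\G$ be finitely generated and let $n\geq1$. There are finitely many finite-dimensional irreducible complex representations $\sigma_1,\dots,\sigma_m$ of $\G$ such that every completely reducible representation $\G\to\GL_n\C$ is trivial on $\bigcap_i\ker\sigma_i$.
\end{lem}
\begin{proof}
Let $d\le n$, and let $C$ be an irreducible component of the variety $\Hom(\G,\GL_d\C)$ that contains an irreducible representation. The reducible representations form a proper Zariski closed subset of $C$. For each $\gamma\in\G$, the set $\{\rho\in C:\rho(\gamma)=1\}$ is either all of $C$ or a proper Zariski closed subset. An irreducible complex variety is not a countable union of proper closed subsets. Hence there is an irreducible $\sigma_C\in C$ with $\ker\sigma_C\subset\ker\rho$ for all $\rho\in C$. The finitely many representations $\sigma_C$ have the required property.
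\end{proof}

Below, a bar denotes Zariski closure and $L^\circ$ is the identity component of $L$.

\begin{lem}\label{commensurated}
Let $\Lambda<\G$ be a small subgroup which is commensurable with each of its conjugates. Let $\rho\colon\G\to\GL_d\C$ be irreducible and put $L=\overline{\rho(\G)}$. Then $L$ is reductive and $\overline{\rho(\Lambda)}{}^{\,\circ}$ is central in $L^\circ$.
\end{lem}
\begin{proof}
The group $L$ is reductive because it has a faithful irreducible representation. The group $J=\overline{\rho(\Lambda)}{}^{\,\circ}$ does not change when $\Lambda$ is replaced by a commensurable subgroup. So it is normalized by $\rho(\G)$, and hence by $L$. Quotients of small groups are small, so $\rho(\Lambda)$ is virtually solvable by the Tits alternative \cite[Theorem 1]{Tit}, which in characteristic zero does not require finite generation. Thus $J$ is a connected solvable normal subgroup of the reductive group $L^\circ$, and such a subgroup is central.
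\end{proof}

\subsection{Proof of the Main Theorem}
Assume that $\G$ satisfies $(*)$. After subdividing the tree, we may suppose that the action has no inversions. This preserves $(*)$, since the stabilizer of a new vertex has a subgroup of index at most two that fixes an old one. Since $\G$ is finitely generated, there is an invariant subtree with finite quotient. By Bass--Serre theory \cite[I.5.4]{Ser}, $\G$ is the fundamental group of a finite graph of groups whose vertex groups $\G_v$ are vertex stabilizers.

Let $M=\bigcap_i\ker\sigma_i$ be the normal subgroup given by Lemma \ref{generic}, where $G\subset\SL_n\R$. The group $\G_v/(M\cap\G_v)$ embeds in $\prod_i\sigma_i(\G_v)$, so it is virtually abelian by $(*)$. Let $Q$ be the quotient of $\G$ by the normal closure of the groups $M\cap\G_v$. The standard presentation shows that $Q$ is the fundamental group of a graph of groups with the same underlying graph, with vertex groups $\G_v/(M\cap\G_v)$ and edge groups $\G_e/(M\cap\G_e)$.

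Every completely reducible representation $\G\to G$ factors through $Q$. In particular, this holds for $K$-valued representations, so that
$$\HGK=\Hom(Q,K)\subset\Hom(Q,G)\subset\HGG.$$
The first inclusion is a weak equivalence by Corollary \ref{infinite}. The set $\Hom(Q,G)$ is closed and $G$-invariant in $\HGG$, and it contains all the minimal points by Proposition \ref{KN}(2). By Proposition \ref{KN}(3), both spaces deformation retract onto the same subspace, so the second inclusion is a homotopy equivalence. As $G$ was arbitrary, Lemma \ref{upgrade} shows that $\G$ is retractive.

It remains to verify $(*)$ in cases (a) and (b). Let $\rho$ be irreducible, let $L=\overline{\rho(\G)}$ and let $\G_v$ be a vertex stabilizer.

In case (a), choose $\G'<\G_v$ of finite index with $[\G',\G']\subset N$, and put $H=\overline{\rho(\G')}{}^{\,\circ}$. The connected group $[H,H]$ lies in both $\overline{\rho(N)}{}^{\,\circ}$ and $[L^\circ,L^\circ]$. By Lemma \ref{commensurated}, it lies in the center of the semisimple group $[L^\circ,L^\circ]$, which is finite. So $H$ is abelian and $\rho(\G_v)$ is virtually abelian.

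In case (b), local finiteness implies that all vertex stabilizers are commensurable. Lemma \ref{commensurated} then applies to $\Lambda=\G_v$ and shows that $\overline{\rho(\G_v)}{}^{\,\circ}$ is abelian. Theorem \ref{main} is proved.\qed

\begin{proof}[Proof of Corollary \ref{examples}]
Each item is an instance of case (a). For (1), use the Bass--Serre tree; the particular groups listed are fundamental groups of finite graphs of infinite cyclic groups. For (2), recall that a finitely generated virtually free group acts on a tree with finite stabilizers.

For (3), the maximal cliques of a finite chordal graph are the nodes of a tree in which the cliques containing any given vertex span a subtree \cite{Gav}. Attach to each node the direct product of the groups in its clique, and to each edge the product over the intersection of the two cliques. Comparing presentations shows that the graph product is the fundamental group of this tree of virtually abelian groups.
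\end{proof}

\section{Combinations and Counterexamples}

\subsection{Combining Retractive Groups}

\begin{proof}[Proof of Theorem \ref{combination}]
By Lemma \ref{upgrade}, in both parts we only need to produce weak equivalences.

Consider first a graph of retractive groups with finite edge groups. It suffices to treat the group $\Pi$ of \eqref{Pi}. The restriction map $\Hom(\Pi,G)\to\prod_v\Hom(\G_v,G)$ is a pullback of the product, over all edges, of the maps
$$\{(\phi,\psi,g):g\phi g\inv=\psi\}\longrightarrow\Hom(\G_e,G)^2.$$
These maps are $G^2$-equivariant. By Lemma \ref{rigid} with $A$ trivial, their targets are disjoint unions of open homogeneous spaces, so they are fiber bundles. The same is true with $K$ in place of $G$. Thus $\Hom(\Pi,K)\embed\Hom(\Pi,G)$ is a map of bundles. It is an equivalence on bases by hypothesis, and on fibers by Lemma \ref{polar}(2).

Now let $\G=\G_1\times\G_2$, generated by the disjoint union of generating sets of the factors. Write representations as commuting pairs $\rho=(\rho_1,\rho_2)$, so that $\mu(\rho)=\mu(\rho_1)+\mu(\rho_2)$. We claim that $Z_G(\rho_1)$ is stable under transposition whenever $\rho$ is minimal.

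Indeed, $\rho$ is completely reducible, and by Clifford's theorem so are $\rho_1$ and $\rho_2$. By Proposition \ref{KN}, there is a conjugate $\rho'$ of $\rho$ with $\rho_1'$ minimal. The group $Z=Z_G(\rho_1')$ is then stable under transposition, and after conjugating by $Z$ we may assume that $\rho_2'$ is minimal in $\Hom(\G_2,Z)$. Both $\rho_2'(\G_2)$ and its transpose commute with $\rho_1'$, and the projection to $\fg$ is $G$-equivariant. So $\mu(\rho_2')$ lies in the Lie algebra of $Z$. It is also orthogonal to this Lie algebra, by minimality, and hence vanishes. Therefore $\rho'$ is minimal, so $\rho\in K\cdot\rho'$, and the claim follows.

Let $G_\C$ be the Zariski closure of $G$ in $\SL_n\C$, and let $\tau$ be complex conjugation on $\C^n=\R^{2n}$. The group $\widetilde G=G_\C\rtimes\langle\tau\rangle\subset\GL_{2n}\R$ is reductive, with maximal compact subgroup $\widetilde K=(G_\C\cap\SU(n))\rtimes\langle\tau\rangle$. Let $h_s$ be a $\widetilde K$-equivariant strong deformation retraction of $\Hom(\G_2,\widetilde G)$ onto $\Hom(\G_2,\widetilde K)$.

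Let $\rho$ be minimal. Then $h_s(\rho_2)$ takes values in $G_\C$ by continuity, and commutes with $\tau$ by equivariance, so it takes values in $G$. Let $L$ be the centralizer in $G_\C$ of $\rho_2(\G_2)\cup\rho_2(\G_2)\tp$. By the claim, $L$ contains $\rho_1(\G_1)$. It is a complex algebraic group stable under conjugate transposition, so $L\cap\SU(n)$ is Zariski dense in it. By equivariance, $h_s(\rho_2)$ commutes with $L\cap\SU(n)$, and hence with $\rho_1$. So $(\rho_1,h_s(\rho_2))$ is a path in $\HGG$, at the end of which the second coordinate is $K$-valued.

From there, a $K$-equivariant strong deformation retraction for $\G_1$ moves the first coordinate into $\Hom(\G_1,K)$ while keeping it in the centralizer of the second. We perform the retraction of Proposition \ref{KN}(3) and then these two homotopies. All three are stationary on $\HGK$, so the result is a strong deformation retraction onto it.
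\end{proof}

\subsection{Nilpotent Stabilizers}

\begin{proof}[Proof of Theorem \ref{sharp}(1)]
Consider the group
$$\G=\langle x,y,z,t_1,t_2\mid [x,y]=z,\ [x,z]=[y,z]=1,\ t_1zt_1\inv=x,\ t_2zt_2\inv=y\rangle.$$
It is the fundamental group of a graph of groups with one vertex, carrying the integral Heisenberg group, and two edges, carrying infinite cyclic groups. Let $\mathcal W\subset\Hom(\G,\SL_3\C)$ be the set of $\rho$ for which $\rho(z)$ is unipotent and different from $1$. It contains no unitary representation. It is non-empty, because the elementary matrices $1+E_{12}$, $1+E_{23}$ and $1+E_{13}$ satisfy the Heisenberg relations and are conjugate in $\SL_3\C$. We show that $\mathcal W$ is open and closed.

A generalized eigenspace of $\rho(z)$ is preserved by $\rho(x)$ and $\rho(y)$, so $\rho(z)$ has determinant one on it. All eigenvalues of $\rho(z)$ are therefore sixth roots of unity, and unipotence of $\rho(z)$ is an open and closed condition.

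The condition $\rho(z)=1$ is closed. To see that it is open we use Zassenhaus's commutator estimate. Put $X=\rho(x)-1$, $Y=\rho(y)-1$ and $Z=\rho(z)-1$. Then
$$Z=(XY-YX)\rho(x)\inv\rho(y)\inv,\qquad X=\rho(t_1)Z\rho(t_1)\inv,\qquad Y=\rho(t_2)Z\rho(t_2)\inv.$$
On any compact set of representations we thus have $\|Z\|\le c\|Z\|^2$ for some $c>0$. So on such a set either $Z=0$ or $\|Z\|\geq1/c$.
\end{proof}

\subsection{Right-Angled Polygons}

\begin{proof}[Proof of Theorem \ref{sharp}(2)]
The Artin group of an induced subgraph is a retract of $\G$, and both inclusions in the statement are natural in $\G$. We may therefore assume that
$$\G=\langle x_i\ (i\in\Z/r)\mid[x_i,x_{i+1}]=1\rangle,\qquad r\geq5.$$

\emph{Step one: an open and closed subset.} The lifts to $\SL_2\C$ of two commuting elements of $G=\SO_3\C\cong\PSL_2\C$ either commute or anticommute, and the alternative is locally constant. Two elements of $\SL_2\C$ anticommute exactly when they are traceless and orthogonal for the trace form. Equivalently, their images are the half-turns about two orthogonal non-isotropic lines in $\C^3$. Such a half-turn lies in $K$ exactly when its axis is real.

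For $\F=\R$ or $\C$, let $\mathcal L_\F$ be the space of non-isotropic lines in $\F^3$, and let
$$\mathcal P_\F=\{(l_i)\in\mathcal L_\F^{\Z/r}:l_i\perp l_{i+1}\text{ for all }i\}.$$
We have just seen that $\mathcal P_\C$ is an open and closed invariant subset of $\HGG$ which meets $\HGK$ in $\mathcal P_\R$. Let $C_\F\subset\mathcal P_\F$ be the subset where $l_1$ and $l_2$ are the first two coordinate axes. The groups $G$ and $K$ act transitively on orthogonal pairs in $\mathcal L_\C$ and $\mathcal L_\R$ respectively. In both cases the stabilizer of the pair of axes is the diagonal group $V\cong(\Z/2)^2$. Hence
$$\mathcal P_\C=G\times_VC_\C\qquad\text{and}\qquad\mathcal P_\R=K\times_VC_\R.$$

\emph{Step two: Euler characteristics.} Let $\chi$ be the compactly supported Euler characteristic. It agrees with the ordinary one for compact semialgebraic sets and for complex varieties. Integration of semialgebraically constructible functions against $\chi$ satisfies Fubini's theorem \cite{Vir}. So such functions on $\mathcal L_\F\times\mathcal L_\F$ form a ring under
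$$(fg)(l,m)=\int_{\mathcal L_\F}f(l,l')\,g(l',m)\,d\chi(l').$$
Its unit $\mathsf I$ is the indicator function of the diagonal. Let $\mathsf J$ be the constant function $1$, let $\mathsf T$ be the indicator of orthogonal pairs, and let $\mathsf N$ be the indicator of pairs of distinct lines spanning a degenerate plane. The functions $\mathsf I$, $\mathsf T$ and $\mathsf N$ are indicators of disjoint sets. If $a_k$ is the value of $\mathsf T^k$ at the first two coordinate axes, then $\chi(C_\F)=a_{r-1}$.

The members of $\mathcal L_\F$ orthogonal to a given one form a circle or a copy of $\C^*$, with $\chi=0$ in either case. Two distinct lines have a unique common perpendicular, which is non-isotropic exactly when they span a non-degenerate plane. Therefore
$$\mathsf T\mathsf J=0\qquad\text{and}\qquad\mathsf T^2=\mathsf J-\mathsf I-\mathsf N,$$
and in particular $a_1=a_2=1$. Over $\R$ we have $\mathsf N=0$, so $\mathsf T^3=-\mathsf T$ and $\chi(C_\R)=\pm1$.

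Over $\C$, view $\mathcal L_\C$ as the complement of the isotropic conic in the projective plane. Then $\mathsf N(l',m)=1$ exactly when $l'$ lies on one of the two tangents through $m$ and is neither $m$ nor the point of contact. The polar line $l^\perp$ is not a tangent, so it meets each of these two tangents in a single point. That point is $m$ exactly when $l\perp m$, and it is the point of contact exactly when $l$ lies on that tangent. So $(\mathsf T\mathsf N)(l,m)$ equals $0$ if $l\perp m$ or $l=m$, equals $1$ if $\mathsf N(l,m)=1$, and equals $2$ otherwise. In other words, $\mathsf T\mathsf N=2\mathsf J-2\mathsf T-2\mathsf I-\mathsf N$, and thus
$$\mathsf T^3=-\mathsf T-\mathsf T\mathsf N=-\mathsf T^2+\mathsf T+\mathsf I-\mathsf J.$$
This gives $a_3=-1$ and $a_{k+3}=-a_{k+2}+a_{k+1}+a_k$ for $k\geq1$. By induction, $a_{2j}=2j-1$ and $a_{2j+1}=1-2j$ for $j\geq1$. Since $r\geq5$, we get $|\chi(C_\C)|\geq3$. In particular,
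\begin{equation}\label{euler}
\chi(C_\C)\neq\chi(C_\R).
\end{equation}

\emph{Step three: conclusion.} If $\HGK\embed\HGG$ were a homotopy equivalence, then $\mathcal P_\R\embed\mathcal P_\C$ would be one too. This is a map of bundles over the weak equivalence $K/V\to G/V$, so $C_\R\embed C_\C$ would be a weak equivalence. This contradicts \eqref{euler}.

All $G$-orbits in the closed set $\mathcal P_\C$ have finite stabilizers, so they all have the same dimension and are closed. Hence $\mathcal P_\C/G=C_\C/V$ is an open and closed subset of $\HGG\git G$, and it meets $\HGK/K$ in $C_\R/V$. We have
$$\chi(C_\F/V)=\frac14\sum_{g\in V}\chi(C_\F^{\,g}).$$
For $g\neq1$, the fixed set $C_\C^{\,g}$ consists of the representations in $C_\C$ with values in $Z_G(g)\cong\C^*\rtimes\Z/2$. Here $Z_K(g)=S^1\rtimes\Z/2$, and this subgroup contains $V$. The endomorphisms $(\lambda,\eta)\mapsto(\lambda|\lambda|^{-s},\eta)$ of $Z_G(g)$, for $0\le s\le1$, fix $Z_K(g)$ pointwise and end in a retraction onto it. Composing representations with them preserves $\mathcal P_\C$ by continuity, and so deformation retracts $C_\C^{\,g}$ onto $C_\R^{\,g}$. Consequently
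$$\chi(C_\C/V)-\chi(C_\R/V)=\tfrac14\big(\chi(C_\C)-\chi(C_\R)\big)\neq0,$$
and the inclusion of character varieties is not a homotopy equivalence.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ber} M.~Bergeron, \emph{The topology of nilpotent representations in reductive groups and their maximal compact subgroups}, Geom. Topol. \textbf{19} (2015), 1383--1407.

\bibitem{BS} M.~Bergeron and L.~Silberman, \emph{The topology of Baumslag--Solitar representations}, arXiv:1902.04046.

\bibitem{BF} I.~Biswas and C.~Florentino, \emph{Character varieties of virtually nilpotent K\"ahler groups and $G$-Higgs bundles}, Ann. Inst. Fourier \textbf{65} (2015), 2601--2612.

\bibitem{FLfree} C.~Florentino and S.~Lawton, \emph{The topology of moduli spaces of free group representations}, Math. Ann. \textbf{345} (2009), 453--489.

\bibitem{FLab} C.~Florentino and S.~Lawton, \emph{Topology of character varieties of Abelian groups}, Topology Appl. \textbf{173} (2014), 32--58.

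\bibitem{FLflawed} C.~Florentino and S.~Lawton, \emph{Flawed groups and the topology of character varieties}, arXiv:2012.08481.

\bibitem{FLtorus} C.~Florentino and S.~Lawton, \emph{Character varieties of generalized torus knot groups}, arXiv:2401.15228.

\bibitem{Gav} F.~Gavril, \emph{The intersection graphs of subtrees in trees are exactly the chordal graphs}, J. Combin. Theory Ser. B \textbf{16} (1974), 47--56.

\bibitem{KN} G.~Kempf and L.~Ness, \emph{The length of vectors in representation spaces}, in: Algebraic Geometry (Copenhagen, 1978), Lecture Notes in Math. 732, Springer, 1979, 233--243.

\bibitem{McC} M.~C. McCord, \emph{Singular homology groups and homotopy groups of finite topological spaces}, Duke Math. J. \textbf{33} (1966), 465--474.

\bibitem{McL} D.~McLaury, \emph{Irreducible representations of Baumslag--Solitar groups}, J. Group Theory \textbf{15} (2012), 543--552.

\bibitem{Mos} G.~D. Mostow, \emph{Self-adjoint groups}, Ann. of Math. \textbf{62} (1955), 44--55.

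\bibitem{PaS} D.~H. Park and D.~Y. Suh, \emph{Linear embeddings of semialgebraic $G$-spaces}, Math. Z. \textbf{242} (2002), 725--742.

\bibitem{PS} A.~Pettet and J.~Souto, \emph{Commuting tuples in reductive groups and their maximal compact subgroups}, Geom. Topol. \textbf{17} (2013), 2513--2593.

\bibitem{Ric67} R.~W. Richardson, \emph{Conjugacy classes in Lie algebras and algebraic groups}, Ann. of Math. \textbf{86} (1967), 1--15.

\bibitem{Ric88} R.~W. Richardson, \emph{Conjugacy classes of $n$-tuples in Lie algebras and algebraic groups}, Duke Math. J. \textbf{57} (1988), 1--35.

\bibitem{RS} R.~W. Richardson and P.~J. Slodowy, \emph{Minimum vectors for real reductive algebraic groups}, J. London Math. Soc. (2) \textbf{42} (1990), 409--429.

\bibitem{Sch} G.~W. Schwarz, \emph{The topology of algebraic quotients}, in: Topological Methods in Algebraic Transformation Groups, Progr. Math. 80, Birkh\"auser, 1989, 135--151.

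\bibitem{Ser} J.-P. Serre, \emph{Trees}, Springer, 1980.

\bibitem{Tit} J.~Tits, \emph{Free subgroups in linear groups}, J. Algebra \textbf{20} (1972), 250--270.

\bibitem{Vir} O.~Ya. Viro, \emph{Some integral calculus based on Euler characteristic}, in: Topology and Geometry (Rohlin Seminar), Lecture Notes in Math. 1346, Springer, 1988, 127--138.

\end{thebibliography}
\end{document}
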